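\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ass}{Assumption A}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Recovery, moderate infection and proliferation]{Recovery, moderate infection and proliferation in a cell population with load-dependent division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider dividing cells infected by parasites. The load of each cell is a continuous-state nonlinear branching process, and the division and death rates depend on the load. Outside two borderline situations, we determine the almost sure fate of a persistent infection: recovery, moderate infection or proliferation. For linear parasite growth and a bounded increasing division rate, the classification is complete and is given by two explicit thresholds. This provides the criterion sought by Bansaye and Tran. The main tool is an almost sure ratio limit theorem that needs neither a spectral gap nor positive recurrence.
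\end{abstract}

\section{Introduction}

We determine whether a population of cells gets rid of a parasite infection when the parasites change the rates at which cells divide and die. This question motivated the nonlinear branching processes with catastrophes of Marguet and Smadi \cite{MS1}, which describe the load along one cell line. One line does not determine the state of the population, since lines that divide faster are over-represented in it.

Our most explicit result is the following. Suppose that the parasites grow at rate $g_\infty$, that a daughter cell receives a fraction $\Theta$ of them, and that the division rate increases with the load from $r(0)$ to $r_\infty<\infty$. Set
\begin{equation}\label{thresholds}
g_1=\max_{0<a\le1}\frac{r(0)-r_\infty(2\E[\Theta^a]-1)}{a},\qquad g_2=2r_\infty\E[\ln(1/\Theta)].
\end{equation}
Then, almost surely on survival of the parasites, the population recovers if $g_\infty\le g_1$. It keeps positive proportions of healthy and of moderately infected cells if $g_1<g_\infty<g_2$. Almost all its cells become heavily infected if $g_\infty\ge g_2$. We deduce this from a classification which allows nonlinear parasite dynamics, non-monotone division rates and load-dependent death.

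Models of parasites in dividing cells go back to Kimmel \cite{Kimmel}; see \cite{B08,AG} for discrete versions. Bansaye and Tran \cite{BT} introduced the continuous model with Feller diffusions and found the recovery criterion for a constant division rate. The mean number of infected cells in that case was computed in \cite{BPS}. For increasing rates, Bansaye and Tran discovered the intermediate regime of moderate infection and left its criterion as a conjecture \cite[Section 5]{BT}. Marguet and Smadi \cite{MS2,MS3} treated affine division rates, which are unbounded and confine the loads, and gave sufficient conditions under global inequalities or algebraic relations between the rates. In \cite{MS4} they studied the mean population size for a constant division rate. To our knowledge, the case of a bounded increasing rate has remained open.

The difficulty is the lack of confinement. Classical laws of large numbers for branching Markov processes \cite{AH,EHK,Cloez} rely on positive recurrence of the mean semigroup, which fails here on an open set of parameters. Results beyond positive recurrence \cite{JS,LS} use sharp asymptotics of the mean, and these are not available when the rates converge arbitrarily slowly. We use exponential growth rates only. By inserting and deleting loops in the trajectory of a cell line, we compare the mean at two nearby times, with an error so small that the comparison holds almost surely for the population itself. The idea of getting ratio limits from such a counting argument is due to Kingman and Orey \cite{KO} and to Kesten \cite{K63,K95}. It is adapted here to loops with random, state-dependent durations.

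The model is defined in Section \ref{s:def}. Section \ref{s:growth} gives the growth rate of the infection and Section \ref{s:long} the general classification. The thresholds \eqref{thresholds} are the subject of Section \ref{s:expl}. Proofs are gathered in Section \ref{s:proofs} and in the appendix.

We write $\mu(f)=\int f\,d\mu$, $I=[1,2]$ and $\1_*=\1_{(0,\infty]}$. The space of continuous functions on $[0,\infty]$, with the supremum norm, is denoted by $\cC$, and $\cC_0=\{f\in\cC:f(0)=0\}$. The positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

\section{Definition of the population process}\label{s:def}

During the life of a cell, its load solves
\begin{equation}\label{sde}
X_t=x+\int_0^tg(X_s)ds+\int_0^t\sqrt{2\sigma^2(X_s)}dB_s+\int_0^t\!\int_0^{p(X_{s-})}\!\!\int_0^\infty z\,\widetilde Q(ds,du,dz),
\end{equation}
where $B$ is a Brownian motion and $\widetilde Q$ is an independent compensated Poisson measure with intensity $ds\,du\,\pi(dz)$. A cell with load $x$ dies at rate $q(x)$ and divides at rate $r(x)$. Its daughters receive $\Theta x$ and $(1-\Theta)x$, where $\Theta$ has law $\kappa$, and then evolve independently. The following conditions are in force throughout.

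\begin{ass}\
\begin{itemize}
\item[-] The functions $g$ and $p\ge0$ are locally Lipschitz, $p$ is non-decreasing, $\sigma\ge0$ is locally $1/2$-H\"older, and $\int(z\wedge z^2)\pi(dz)<\infty$.
\item[-] For some $C_0$, we have $|g(x)|+\sigma^2(x)+p(x)\le C_0x$ and $\sigma^2(x)\ge x/C_0$ for all $x\ge0$. Moreover $g(x)/x\to g_\infty>0$ as $x\to\infty$.
\item[-] The rates $r,q\ge0$ are bounded Borel functions, with limits $r_\infty>0$ and $q_\infty$ at infinity.
\item[-] The law $\kappa$ is carried by $(0,1)$ and is symmetric about $1/2$.
\end{itemize}
\end{ass}

Equation \eqref{sde} then has a pathwise unique non-negative strong solution, absorbed at $0$ (\cite[Proposition 1]{PP}, \cite[Proposition 2.1]{MS1}). It does not explode, since the coefficients grow at most linearly. Every supercritical continuous-state branching process with finite mean and a Gaussian part is covered, in particular the Feller diffusion of \cite{BT}.

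We start from one cell with load $x_0\in(0,\infty)$. Let $Z_t$ be the point measure of the loads at time $t$. Let $N_t=Z_t(1)$ be the number of cells and $N_t^*=Z_t(\1_*)$ the number of infected cells. Put
\[
V=r-q,\qquad V_0=V(0),\qquad V_\infty=r_\infty-q_\infty,\qquad v=\sup(r+q).
\]
Let $Y$ follow \eqref{sde} and, in addition, be multiplied by an independent copy of $\Theta$ at rate $2r(Y_{t-})$. This is the process of \cite{MS1} with a doubled catastrophe rate. The classical many-to-one formula reads
\begin{equation}\label{mto}
M_tf(x):=\E_{\delta_x}[Z_t(f)]=\E_x\big[e^{\int_0^tV(Y_s)ds}f(Y_t)\big].
\end{equation}
Indeed, both sides are locally bounded solutions of the same equation, obtained by conditioning on the first division or death. We set $M_tf(\infty)=e^{V_\infty t}f(\infty)$.

\begin{prop}\label{p:basic}\
\begin{itemize}
\item[i)] $(M_t)$ is a strongly continuous semigroup on $\cC$.
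\item[ii)] There is $\lambda\in\R$ such that $t^{-1}\ln M_t\1_I(x)\to\lambda$, locally uniformly in $x\in(0,\infty)$. For every compact $K\subset(0,\infty)$, we have $\sup_{x\in K}M_t\1_K(x)\le C_Ke^{\lambda t}$.
\end{itemize}
\end{prop}

\section{Growth of the infection}\label{s:growth}

The number $\lambda$ is the growth rate of moderately infected cells. Heavily infected cells are described by the convex function
\[
\varphi(a)=ag_\infty+r_\infty(2\E[\Theta^a]-1)-q_\infty,\qquad a\ge0.
\]
They multiply at rate $\varphi(0)=V_\infty$, and the logarithm of their load has drift
\[
\m=\varphi'(0+)=g_\infty+2r_\infty\E[\ln\Theta]\in[-\infty,\infty).
\]
When $\m<0$, their descendants typically return to moderate loads. This leads us to define
\[
\Lambda=\begin{cases}\lambda&\text{if }\m<0,\\ \max(\lambda,V_\infty)&\text{if }\m\ge0.\end{cases}
\]
The event on which the infection \emph{persists} is
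\[
\cS=\begin{cases}\{N_t^*>0\text{ for all }t\}&\text{if }\lambda\le V_\infty,\\ \{Z_n(I)>0\text{ for infinitely many }n\in\N\}&\text{if }\lambda>V_\infty.\end{cases}
\]
In the second case the growth is produced by moderately infected cells, so we ask that these do not disappear.

\begin{thm}\label{t:growth}
We have $\limsup_{t\to\infty}t^{-1}\ln\E[N_t^*]\le\Lambda$, so that the infection dies out almost surely if $\Lambda<0$. If $\Lambda>0$, then $\P(\cS)>0$ and $t^{-1}\ln N_t^*\to\Lambda$ almost surely on $\cS$.
\end{thm}

\section{Long time behaviour of the population}\label{s:long}

The distribution of the loads depends on how $\Lambda$ compares with $V_\infty$. We call the two possibilities Contained Infection and Uncontained Infection.
\begin{itemize}
\item[\bf(CI)] $\Lambda\ne V_\infty$.
\item[\bf(UI)] $\Lambda=V_\infty$, and either $\lambda<V_\infty$ or $V\le V_\infty$ everywhere.
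\end{itemize}
We say that $\kappa$ is \emph{non-lattice} if the support of $\ln\Theta$ generates a dense subgroup of $\R$. The first result concerns the infected cells alone.

\begin{thm}\label{t:inf}
Suppose that $\Lambda>0$.
\begin{itemize}
\item[i)] Under {\bf(CI)}, almost surely on $\cS$,
\begin{equation}\label{tight}
\lim_{A\to\infty}\limsup_{t\to\infty}\frac{Z_t([A,\infty))}{N_t^*}=0.
\end{equation}
\item[ii)] If moreover $\kappa$ is non-lattice, there is a unique probability measure $\nu$ on $(0,\infty)$ such that
\begin{equation}\label{eigen}
\nu(M_tf)=e^{\Lambda t}\nu(f)\quad\text{for all $t\ge0$ and all bounded Borel $f$ with $f(0)=0$.}
\end{equation}
Almost surely on $\cS$, the restriction of $Z_t/N_t^*$ to $(0,\infty)$ converges weakly to $\nu$.
\item[iii)] Under {\bf(UI)}, almost surely on $\cS$, $Z_t((0,A])/N_t^*\to0$ for every $A>0$.
\end{itemize}
\end{thm}

Healthy cells multiply at rate $V_0$, and they are also produced by infected ones. Comparing $\Lambda$ with $V_0$ gives the fate of the whole population.

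\begin{thm}\label{t:fate}
Suppose that $\Lambda>0$. The following holds almost surely on $\cS$.
\begin{itemize}
\item[i)] \emph{(Recovery.)} If {\bf(CI)} holds and $\Lambda\le V_0$, then $N_t^*/N_t\to0$. If $\Lambda<V_0$, this is also true without {\bf(CI)}, on the event that healthy cells are present at infinitely many integer times.
\item[ii)] \emph{(Moderate infection.)} If {\bf(CI)} holds and $\Lambda>V_0$, then \eqref{tight} holds and
\[
0<\liminf_{t\to\infty}N_t^*/N_t\le\limsup_{t\to\infty}N_t^*/N_t<1.
\]
If $\kappa$ is non-lattice, then $N_t^*/N_t\to\mathfrak p$ and $Z_t/N_t\to(1-\mathfrak p)\delta_0+\mathfrak p\nu$ weakly, where
\[
\mathfrak p=\frac{\Lambda-V_0}{\nu(V)-V_0}.
\]
\item[iii)] \emph{(Proliferation.)} If {\bf(UI)} holds and $\Lambda>V_0$, then $Z_t([0,A])/N_t\to0$ for every $A>0$.
\end{itemize}
\end{thm}

No rate is imposed on the convergence of $g(x)/x$, $r(x)$ and $q(x)$, and only a first moment is required of the large parasite jumps. Two borderline situations are not decided by Theorem \ref{t:fate}: $\lambda=V_\infty<\sup V$, and $\Lambda=V_\infty=V_0$. Neither occurs in the next section.

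\section{Explicit thresholds}\label{s:expl}

In general $\lambda$ is not explicit. We can compute $\Lambda$ under the following Linear Growth condition, which holds for every bounded, non-decreasing and non-constant division rate in the model of \cite{BT}.
\begin{itemize}
\item[\bf(LG)] $g(x)=g_\infty x$, the death rate $q$ is constant, $r\le r_\infty$ everywhere, and $r(0)<r_\infty$.
\end{itemize}

\begin{thm}\label{t:expl}
Under {\bf(LG)}, we have $\Lambda=\min_{0\le a\le1}\varphi(a)$, and the thresholds \eqref{thresholds} satisfy $r(0)\le g_1<g_2\le\infty$. Suppose that $\Lambda>0$, which is always the case if $q=0$. Then the parasites survive with positive probability. Almost surely on their survival, $t^{-1}\ln N_t^*\to\Lambda$ and:
\begin{itemize}
\item[i)] if $g_\infty\le g_1$, then $N_t^*/N_t\to0$;
\item[ii)] if $g_1<g_\infty<g_2$, all the conclusions of Theorem \ref{t:fate} ii) hold;
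\item[iii)] if $g_\infty\ge g_2$, then $Z_t([0,A])/N_t\to0$ for every $A>0$.
\end{itemize}
\end{thm}

The thresholds depend on $r$ only through $r(0)$ and $r_\infty$, and they do not depend on $\sigma$, $p$ or $\pi$. For example, when $\Theta$ is uniform, $g_2=2r_\infty$ and
\[
g_1=\begin{cases}r(0)&\text{if }r(0)\le r_\infty/2,\\ \big(\sqrt{2r_\infty}-\sqrt{r_\infty-r(0)}\big)^2&\text{otherwise.}\end{cases}
\]

For a constant rate and Feller diffusions, Bansaye and Tran proved that recovery is almost sure if and only if $g_\infty\le g_2$. As $r(0)\uparrow r_\infty$ we have $g_1\uparrow g_2$, in agreement with their result. The critical point behaves differently, however. At $g_\infty=g_2$, a constant rate leads to recovery, whereas the slightest increase of $r$ up to the same limit leads to proliferation.

The exponent $\min_{[0,1]}\varphi$ appears for constant rates in \cite{BPS}. When the minimum is interior, the proof shows that $\int_0^\infty e^{-\Lambda t}M_t\1_I\,dt<\infty$. The mean semigroup is then transient, yet the almost sure convergence of Theorem \ref{t:inf} holds. For uniform sharing this is the whole range $r_\infty/2<g_\infty<2r_\infty$.

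\section{Proofs}\label{s:proofs}

\subsection{Proofs of Section \ref{s:def}}

Let $\cG$ be the generator of $X$, and let $\tau_y=\inf\{t\ge0:Y_t=y\}$. We obtain the catastrophes by thinning a Poisson process of rate $2v$. Thus $Y=X$ on $[0,t]$ on an event of probability $e^{-2vt}$ that is independent of $X$. Let $\xi$ be the L\'evy process with drift $g_\infty$ and with jumps distributed as $\ln\Theta$ at rate $2r_\infty$. Then $\E[e^{a\xi_t}]=e^{t(\varphi(a)-V_\infty)}$.

\begin{lemma}\label{l:bd}\
\begin{itemize}
\item[i)] Fix $t$. As $x\to\infty$, $\sup_{s\le t}|\ln(X_s/x)-g_\infty s|\to0$ in $\P_x$-probability. Under a suitable coupling, the same is true of $\sup_{s\le t}|\ln(Y_s/x)-\xi_s|$.
\item[ii)] There is $\eps_0\in(0,1)$ such that the exit time $S$ of $Y$ from $(0,\eps_0)$ satisfies $\sup_x\E_x[e^{vS}]\le2$. Moreover $\P_x(Y_t>0)\le(t^{-1}+\eps_0^{-1/2})\sqrt x$, and the same bound holds for $X$.
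\end{itemize}
\end{lemma}

\begin{proof}
i) Stop $X$ when it leaves $[x/L,Lx]$, with $L=2e^{g_\infty t}$. Split the jumps at size $A$. The expected supremum of the martingale part is at most $C_A\sqrt x+Cx\int_A^\infty z\pi(dz)$, and is therefore $o(x)$. The drift is $(g_\infty+o(1))X_s$, so Gronwall's lemma gives the first claim. For the second, apply the first between the points of the dominating Poisson process and use $r(x)\to r_\infty$.

ii) By concavity, the generators of $X$ and $Y$ applied to $\sqrt x$ are at most $C_0\sqrt x/2-1/(4C_0\sqrt x)$. This is at most $-1$ on $(0,\eps_0)$ if $\eps_0$ is small. Hence $\E_x[S]+\E_x[\sqrt{Y_S}]\le\sqrt x$ for $x<\eps_0$, and Markov's inequality gives the bound on $\P_x(Y_t>0)$. The Markov property gives $\E_x[S^n]\le n!\,\eps_0^{n/2}$. It remains to choose $v\sqrt{\eps_0}\le1/2$.
\end{proof}

After a catastrophe of ratio $\theta$, a large load needs a time close to $-\ln\theta/g_\infty$ to return to its former value. We therefore put
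\[
D=\{-\ln\theta/g_\infty:\ \theta\in(0,1)\cap\operatorname{supp}\kappa\}.
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{l:hit}\
\begin{itemize}
\item[i)] Let $K\subset(0,\infty)$ be compact, $J\subset(0,\infty)$ open and non-empty, and $0<t_1<t_2$. Then
\[
\inf_{x\in K,\ t\in[t_1,t_2]}\P_x(Y_t\in J)>0,\qquad\inf_{x\in K,\ 0\le y\le\max K}\P_x(\tau_y\le t_1)>0.
\]
\item[ii)] For $h>0$, $\P_x(\tau_y>h)\to0$ as $x-y\downarrow0$, locally uniformly in $y\in(0,\infty)$.
\item[iii)] There are $t_0,c>0$ such that $\P_x(\tau_y\le t_0)\ge c$ whenever $x,y\ge1$ and $y/x\in[1/2,2]$.
\item[iv)] If $d\in D$ and $0<\eta<d$, then $\inf_{x\ge\eps_0}\P_x(Y_s=x\text{ for some }s\in[d-\eta,d+\eta])>0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:basic}]
i) Linear growth gives $\E_x[\sup_{s\le h}|X_s-x|]\le C\sqrt h(1+x)$ for $h\le1$. Every $f\in\cC$ is a uniformly continuous function of $x/(1+x)$, and the cell rates are bounded. Therefore
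\begin{equation}\label{omega}
\omega_f(h):=\sup_x\E_{\delta_x}\Big[\sup_{s\le h}|Z_s(f)-f(x)|\Big]\xrightarrow[h\to0]{}0,
\end{equation}
and so $\|M_hf-f\|\to0$. For $h<t$, the strong Markov property at $\tau_y$ gives
\[
|M_tf(x)-M_tf(y)|\le C_{t,f}\Big(h+\sup_{s\le h}\|M_sf-f\|+\P_x(\tau_y>h)\Big).
\]
Thus $M_tf$ is continuous on $(0,\infty)$ by Lemma \ref{l:hit} ii), and at $0$ by Lemma \ref{l:bd} ii). Continuity at $\infty$ follows from Lemma \ref{l:bd} i).

ii) The function $b(t)=\inf_IM_t\1_I$ is supermultiplicative, and $\ln b$ is locally bounded on $(0,\infty)$ by Lemma \ref{l:hit} i). Hence $t^{-1}\ln b(t)$ converges to its supremum $\lambda$. Let $K\supset I$ and $x\in K$. Since $M_s\1_I\ge c\1_K$ for $s\in[1,2]$, we have $M_t\1_I(x)\ge c\,b(t-1)$. For $z\in I$, stopping at $\tau_x$ on the event $\{\tau_x\le1\}$ gives
\[
M_{t+2}\1_I(z)\ge c\inf_{s\in[1,2]}M_{t+s}\1_I(x)\ge cM_t\1_K(x).
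\]
So $M_t\1_K(x)\le Cb(t+2)\le Ce^{\lambda t}$.
\end{proof}

\subsection{Proofs of Section \ref{s:growth}}

For $\beta\in\R$, a bounded function $k\ge0$, and $f\ge0$ with $f(0)=0$, consider the potential
\begin{equation}\label{pot}
G(x)=\int_0^\infty\E_x\big[e^{\int_0^t(V-\beta-k)(Y_s)ds}f(Y_t)\big]dt\in[0,\infty].
\end{equation}
For every stopping time $\tau$, we have $G(x)\ge\E_x[e^{\int_0^\tau(V-\beta-k)(Y_s)ds}G(Y_\tau);\tau<\infty]$. Points i) and iii) of Lemma \ref{l:hit} then give the Harnack inequalities
\begin{equation}\label{harnack}
G(z)\le CG(1)\quad(z\le1),\qquad G(z)\le C\max(x/z,z/x)^\gamma G(x)\quad(x,z\ge1),
\end{equation}
where $C$ and $\gamma$ depend only on a bound for $|\beta|+\|k\|$. When $\beta>\lambda$, $k=0$ and $f=\1_I$, we write $G=G_\beta$. By Proposition \ref{p:basic}, $G_\beta$ is positive and finite on $(0,\infty)$, and $M_tG_\beta\le e^{\beta t}G_\beta$.

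Let $a\in[0,1]$ be such that $\varphi'(a)$ is finite, and let $\eps>0$. Under the Esscher transform with density $e^{a\xi_t-t(\varphi(a)-V_\infty)}$, the process $\xi$ has mean $\varphi'(a)$ per unit time. The law of large numbers and Lemma \ref{l:bd} i) show that, for all large $t$ and all $x\ge x_1(t)$,
\begin{equation}\label{tube}
\E_x\Big[e^{\int_0^tV(Y_s)ds};\ \sup_{s\le t}|\ln(Y_s/x)-\varphi'(a)s|<\eps t\Big]\ge e^{t(\varphi(a)-a\varphi'(a)-2\eps)}.
\end{equation}

\begin{lemma}\label{l:tilt}
Let $a\in[0,1]$ be such that $\varphi'(a)$ is finite.
\begin{itemize}
\item[i)] If $\varphi'(a)=0$, then $\lambda\ge\varphi(a)$.
\item[ii)] Suppose that $\varphi'(a)<0$ and $\beta<\varphi(a)$. Let $k=v\1_{(y,\infty)}$ with $y\in[1,\infty]$. Then $G(x)\ge c(x/z)^aG(z)$ for finite $1\le z\le x\le y$, where $c$ does not depend on $y$ or $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\varphi'(a)\le0$ and $\beta<\varphi(a)$, and put $L=e^{-\varphi'(a)t}$. Enlarge $x_1$ so that $x_1\ge Le^{\eps t}$. If $x_1\le x\le ye^{-\eps t}$, the paths in \eqref{tube} stay below $y$. Choosing $\eps$ small and then $t$ large, we get from \eqref{harnack} that
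\[
G(x)\ge C^{-1}e^{t(\varphi(a)-\beta-(2+\gamma)\eps)}L^aG(x/L)\ge2L^aG(x/L).
\]
If $\varphi'(a)=0$ and $\lambda<\beta<\varphi(a)$, this reads $G_\beta(x)\ge2G_\beta(x)$, which is impossible. This proves i). For ii), move from $x$ to $\max(z,xe^{-\eps t})$ using \eqref{harnack}. Then iterate the last display as long as the current point is at least $\max(x_1,Lz)$. The final point lies in $[z,x_1z]$, and \eqref{harnack} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
\emph{Upper bound.} By Lemma \ref{l:bd}, $M_1\1_*(x)$ tends to $0$ as $x\to0$ and to $e^{V_\infty}$ as $x\to\infty$. If $\beta>\max(\lambda,V_\infty)$, we thus have $M_1\1_*\le e^\beta\1_*+C\1_K$ for some compact $K\subset(0,\infty)$. Hence $M_{n+1}\1_*(x_0)\le e^\beta M_n\1_*(x_0)+Ce^{\lambda n}$, and $M_n\1_*(x_0)=O(e^{\beta n})$.

This leaves the case $\m<0$, $\lambda<V_\infty$. Take $\beta\in(\lambda,V_\infty)$, and $a>0$ so small that $\varphi'(a)<0$ and $\varphi(a)>\beta$. By Lemmas \ref{l:tilt} ii) and \ref{l:hit} i), $G_\beta$ is bounded below on every $[\eps,\infty)$. Therefore $M_n\1_{[\eps,\infty)}(x_0)=O(e^{\beta n})$. For small $\eps$ we have $M_1\1_*\le e^\lambda\1_*+C\1_{[\eps,\infty)}$, and we conclude as before.

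Finally $\E[\sup_{s\le1}N^*_{n+s}]\le e^v\E[N_n^*]$. This gives the bound on the mean and, by the Borel--Cantelli lemma, $\limsup t^{-1}\ln N_t^*\le\Lambda$ almost surely.

\emph{Lower bound.} Let $0<\eps<\Lambda/2$. We first find a set $\cA$ and an integer $T$ such that
\begin{equation}\label{embed}
\inf_{\cA}M_T\1_\cA>e^{(\Lambda-\eps)T}.
\end{equation}
\begin{itemize}
\item If $\lambda>V_\infty$, take $\cA=I$.
\item If $\lambda\le V_\infty$ and $\m>0$, take $\cA=[x_1(T),\infty)$ and use \eqref{tube} with $a=0$ and a smaller $\eps$.
\item If $\lambda\le V_\infty$ and $\m\le0$, then $\Lambda=\lambda$, by Lemma \ref{l:tilt} i) when $\m=0$. Take $\cA=[1,\infty)$ and put $b_n=\inf_\cA M_n\1_\cA$. We have $M_1\1_\cA\ge e^{\lambda-\eps/2}$ above some level $y$, and $M_n\1_I\ge ce^{(\lambda-\eps/2)n}$ on $[1,y]$. Hence $b_n\ge\min(ce^{(\lambda-\eps/2)n},e^{\lambda-\eps/2}b_{n-1})$, and \eqref{embed} follows by induction.
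\end{itemize}

Put $K=I$ in the first case. In the other two, put $K=[\eps_1,\infty)$, where $M_1\1_*\le1/2$ on $(0,\eps_1)$. As long as $Z_n(K)=0$, the conditional mean of $N_n^*$ is at least halved at each step. So in every case, almost surely on $\cS$, $Z_n(K)>0$ for infinitely many $n$.

Let $U_j=Z_{jT}(\cA)$. Given the past, $U_{j+1}$ dominates a sum of $U_j$ independent variables with means as in \eqref{embed}. Their second moments are bounded, by comparison with a Yule process. Chebyshev's inequality gives
\[
\P(U_{j+1}<e^{(\Lambda-\eps)T}U_j\mid\mathcal F_{jT})\le C/U_j.
\]
So once $U_j$ exceeds a large constant $U$, it keeps growing by the factor $e^{(\Lambda-\eps)T}$ with probability at least $1/2$.

For $1\le s\le T$, the function $M_s\1_\cA$ is bounded below on $K$, by Lemmas \ref{l:bd} and \ref{l:hit}. By \eqref{embed} and the Paley--Zygmund inequality, a single cell in $K$ at an integer time therefore brings $(U_j)$ above $U$ with probability bounded below. Consequently the event $\{\liminf j^{-1}\ln U_j\ge(\Lambda-\eps)T\}$ has conditional probability at least $c$ whenever $Z_n(K)>0$. It has positive probability and is contained in $\cS$. By L\'evy's zero--one law, it occurs almost surely on $\cS$.

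It remains to fill in the gaps. Stop at the first $t\in[jT,(j+1)T]$ with $N_t^*<e^{(\Lambda-2\eps)jT}$. The probability that such a time exists and that $U_{j+1}\ge e^{(\Lambda-3\eps/2)jT}$ is at most $e^{vT-\eps jT/2}$, which is summable. Thus $\liminf t^{-1}\ln N_t^*\ge\Lambda-2\eps$ almost surely on $\cS$.
\end{proof}

\subsection{Proofs of Section \ref{s:long}}

We assume from now on that $\Lambda>0$. The next lemma is the main step. We write $J^\eps$ for the closed $\eps$-neighbourhood of an interval $J$, and
\[
H_T=\1_*+\int_0^{2T}e^{-\Lambda s}M_s\1_*\,ds.
\]

\begin{lemma}\label{l:ratio}
Let $d\in D$, $0<\eps<d$ and $A\ge1$. There are $c,T_0>0$ such that, for all $T\ge T_0$, $x\in(0,\infty)$, Borel $0\le f\le\1_*$ and intervals $J\subset[T-A,T+A]$, and for both signs,
\[
\int_JM_sf(x)ds\le e^{2\eps\mp\Lambda d}\int_{J^\eps\pm d}M_sf(x)ds+e^{(\Lambda-c)T}H_T(x).
\]
\end{lemma}

\begin{proof}
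Put $\eta=\min(\eps,\eps/(4\Lambda))$.

\emph{Step 1: cutting the path.} For $y\ge\eps_0$, let $S_y=\inf\{s\ge d-\eta:Y_s=y\}$. By Lemma \ref{l:hit} iv),
\[
W(y):=\E_y\big[e^{\int_0^{S_y}V(Y_s)ds};S_y\le d+\eta\big]\ge w
\]
for some constant $w>0$. We define a \emph{step} from $y$ as follows. Toss an independent coin with success probability $w/W(y)$. If the toss is a success and $S_y\le d+\eta$, the step ends at $S_y$ and is called a \emph{loop}. Otherwise it ends at the first time $s\ge d+\eta$ with $Y_s\notin(0,\eps_0)$, and is called \emph{ordinary}.

Under the weight $e^{\int V}$, the duration of a loop has law $w\ell_y$, where $\ell_y$ is a probability measure on $[d-\eta,d+\eta]$. By Lemma \ref{l:bd} ii), the duration $\varsigma$ of a step satisfies $\E_y[e^{v\varsigma}]\le B:=2e^{v(d+\eta)}$.

Run $Y$ from $x$ until it leaves $(0,\eps_0)$, and then perform successive steps. Paths absorbed at $0$ no longer contribute to \eqref{mto}. The initial stretch contributes at most $2|J|$ to $\int_JM_sf(x)ds$. Let $\Gamma_{i,k}(J)$ be the contribution of the later times at which exactly $i$ ordinary steps and $k$ loops have been completed. Then $\sum_{i+k=n}\Gamma_{i,k}(J)\le2B^{n+1}|J|$. If $c_1$ is small, the initial stretch and the pairs with $i+k\le c_1T$ therefore contribute at most $Ce^{\Lambda T/2}$ in total.

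\emph{Step 2: adding and removing loops.} A loop ends where it starts. By the strong Markov property,
\[
\Gamma_{i,k}=w^k\int R_i(dy_0,\dots,dy_i,dt)\sum_{k_0+\dots+k_i=k}\delta_t*\ell_{y_0}^{*k_0}*\dots*\ell_{y_i}^{*k_i}*\Phi_{y_i}.
\]
Here $R_i$ is the weighted law of the endpoints and the total duration of the initial stretch and of $i$ ordinary steps. The measure $\Phi_y(ds)=\E_y[e^{\int_0^sV(Y_u)du}f(Y_s);s<\varsigma]ds$ accounts for the unfinished step. Neither depends on the loops.

Write $\Gamma_{i,k}=\alpha_{i,k}\overline\Gamma_{i,k}$ with $\alpha_{i,k}=w^k\binom{i+k}{k}$. In $\overline\Gamma_{i,k}$ the sum becomes an average over a uniform composition $(k_0,\dots,k_i)$ of $k$. As in P\'olya's urn, adding $1$ to $k_j$ with probability $(k_j+1)/(i+k+1)$ produces a uniform composition of $k+1$. Hence $\overline\Gamma_{i,k+1}$ is obtained from $\overline\Gamma_{i,k}$ by moving mass to the right by amounts in $[d-\eta,d+\eta]$. For every integer $l\ge-k$, it follows that
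\begin{equation}\label{switch}
\Gamma_{i,k}(J)\le\frac{\alpha_{i,k}}{\alpha_{i,k+l}}\,\Gamma_{i,k+l}\big(J^{|l|\eta}+ld\big).
\end{equation}
The successive ratios satisfy
\begin{equation}\label{slow}
\rho_{i,k}:=\frac{\alpha_{i,k}}{\alpha_{i,k+1}}=\frac{k+1}{w(i+k+1)},\qquad|\rho_{i,k+l}-\rho_{i,k}|\le\frac{|l|}{w(i+k+1)}.
\end{equation}

\emph{Step 3: atypical proportions of loops.} Consider the pairs with $i+k>c_1T$. Let $j=\lfloor c_2T\rfloor$, where $c_2>0$ is small in terms of $c_1,w,\eps,d,\Lambda$.
\begin{itemize}
\item If $\rho_{i,k}<e^{-\Lambda d-\eps}$, then \eqref{slow} gives $\alpha_{i,k}/\alpha_{i,k+j}\le e^{-j\Lambda d-j\eps/2}$.
\item If $\rho_{i,k}>e^{-\Lambda d+\eps}$, then \eqref{slow} gives $k\ge j$ and $\alpha_{i,k}/\alpha_{i,k-j}\le e^{j\Lambda d-j\eps/2}$.
\end{itemize}
Apply \eqref{switch} with $l=j$ to the first class and with $l=-j$ to the second, and sum over the class. Since $J^{j\eta}\pm jd\subset[0,2T]$, each class contributes at most
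\[
e^{\mp j\Lambda d-j\eps/2}\int_{J^{j\eta}\pm jd}M_s\1_*(x)ds\le e^{\Lambda(T+A)-j\eps/4}H_T(x).
\]

For the remaining pairs, $|\ln\rho_{i,k}+\Lambda d|\le\eps$. If $T$ is large, then $k\ge1$ and $\alpha_{i,k}/\alpha_{i,k\pm1}\le e^{2\eps\mp\Lambda d}$. Summing \eqref{switch} with $l=\pm1$ over these pairs gives the main term.
\end{proof}

\begin{cor}\label{c:ratio}
Let $f\in\cC_0$, $d\in D$ and $\eps>0$. There are $c,C>0$ such that, for large $T$,
\begin{align*}
M_T\1_*&\le CM_{T+1}\1_*+e^{(\Lambda-c)T}H_T,\\
|M_{T+d}f-e^{\Lambda d}M_Tf|&\le\eps M_T\1_*+e^{(\Lambda-c)T}H_T\qquad\text{on }[0,\infty).
\end{align*}
\end{cor}

\begin{proof}
We have $M_{s+u}\1_*\le e^{vu}M_s\1_*$, so $M_T\1_*\le e^v\int_{T-1}^TM_s\1_*ds$. Each application of Lemma \ref{l:ratio} with $\eps=d/2$ moves the left end of the interval by $d/2$. After a fixed number of applications the interval lies in some $[T+1,T+A]$, where $M_s\1_*\le CM_{T+1}\1_*$. This gives the first inequality.

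For the second, we may assume that $0\le f\le1$. For $s,s'\ge0$,
\[
|M_{T+s}f-M_{T+s'}f|\le\|M_sf-M_{s'}f\|\,M_T\1_*.
\]
Apply Lemma \ref{l:ratio} with a parameter $\eps'$, first to $[T,T+h]$ with the upper sign, then to $[T+d+\eps',T+d+\eps'+h]$ with the lower sign. Divide by $h$. By strong continuity, the claim follows on choosing $h$ small and then $\eps'/h$ small.
\end{proof}

We now transfer these inequalities to the population.

\begin{prop}\label{p:limit}
Almost surely on $\cS$, every sequence of integers tending to infinity has a subsequence $(n_k)$ for which there are non-zero finite measures $(\zeta_u)_{u\in\R}$ on $(0,\infty]$ with the following properties.
\begin{itemize}
\item[a)] For $f\in\cC_0$, $Z_{n_k+u}(f)/N^*_{n_k}\to\zeta_u(f)$ locally uniformly in $u$, and the limit is continuous.
\item[b)] We have $\zeta_{u+s}(f)=\zeta_u(M_sf)$ for $s\ge0$ and bounded Borel $f$ with $f(0)=0$. Moreover $\zeta_{u+d}=e^{\Lambda d}\zeta_u$ for $d\in D$.
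\item[c)] If $u_k\to u$ and $u'<u$, all limit points of $N^*_{n_k+u_k}/N^*_{n_k}$ lie between $\zeta_u(\1_*)$ and $e^{v(u-u')}\zeta_{u'}(\1_*)$.
\end{itemize}
\end{prop}

\begin{proof}
Attach to each cell infected at time $t$ a variable $O$ determined by its descendants during $[t,t+s]$. Assume that $|O|\le C(1+\Delta)$, where $\Delta$ is the number of divisions in this subtree. The variable $1+\Delta$ is dominated by a Yule process of rate $v$. So its mean is at most $e^{vs}$ and its second moment at most $2e^{2vs}$. By conditional independence and Theorem \ref{t:growth},
\begin{equation}\label{fluct}
\E\Big[\Big(\sum O-\sum\E[O\mid\mathcal F_t]\Big)^2\Big]\le Ce^{2vs}\E[N_t^*]\le Ce^{2vs+1.1\Lambda t}.
\end{equation}

In what follows, $t\to\infty$ in $l^{-1}\N$ for an arbitrary integer $l$, and $o_t$ stands for $o(N^*_{\lfloor t\rfloor})$. By the Borel--Cantelli lemma, an error with second moment $O(e^{1.2\Lambda t})$ is almost surely $o(e^{2\Lambda t/3})$. On $\cS$ it is therefore $o_t$, by Theorem \ref{t:growth}. We let $s,h,\eps$ range over the positive rationals, and $f$ and $d$ over countable dense subsets of $\cC_0$ and $D$. With the obvious choices of $O$, and with \eqref{omega}, we obtain
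\begin{align}
\sup_{u\le h}N^*_{t+u}&\le e^{vh}N_t^*+o_t,\label{e1}\\
\sup_{u\le h}|Z_{t+u}(f)-Z_t(f)|&\le\omega_f(h)N_t^*+o_t,\label{e2}\\
Z_{t+s}(f)&=Z_t(M_sf)+o_t\qquad(\text{also for }f=\1_*).\label{e3}
\end{align}

Next put $\delta=\Lambda/(20v)$, $n=\lfloor(1-\delta)t\rfloor$ and $T=t-n$. For fixed $s$, \eqref{fluct} applied at time $n$ gives $Z_{t+s}(f)=Z_n(M_{T+s}f)+o_t$, also for $f=\1_*$. For every $c>0$, Theorem \ref{t:growth} gives
\[
e^{(\Lambda-c)T}\E[Z_n(H_T)]=O(e^{\Lambda t-c\delta t/2}).
\]
Hence $e^{(\Lambda-c)T}Z_n(H_T)=o_t$, by Markov's inequality and the Borel--Cantelli lemma. Integrating Corollary \ref{c:ratio} against $Z_n$, we find
\begin{equation}\label{e4}
N_t^*\le CN^*_{t+1}+o_t,\qquad|Z_{t+d}(f)-e^{\Lambda d}Z_t(f)|\le\eps N_t^*+o_t.
\end{equation}

By \eqref{e1} and \eqref{e4}, $N^*_{n+1}\asymp N_n^*$ for large integers $n$, and $N^*_{n+u}/N_n^*$ is bounded locally uniformly in $u\in\R$. With \eqref{e2}, the Arzel\`a--Ascoli argument and a diagonal extraction give a). Relations \eqref{e3} and \eqref{e4} give b) for rational times and for the chosen $f$ and $d$. Continuity and a monotone class argument extend it to the general case.

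The lower bound in c) follows from a). For the upper bound, take rationals $u'<u''<u<u'''$. By Lemma \ref{l:bd} ii), $M_{u''-u'}\1_*\le e^{v(u''-u')}f$ for some $f\in\cC_0$ with $f\le1$. Use \eqref{e3} from $n_k+u'$ to $n_k+u''$, and then \eqref{e1} up to $n_k+u'''$. This bounds the limit points by $e^{v(u'''-u')}\zeta_{u'}(\1_*)$. Let $u'''\downarrow u$. Irrational $u'$ are covered as well, because $e^{-vu}\zeta_u(\1_*)$ is non-increasing.

Finally, taking $u_k=0$ gives
\begin{equation}\label{nonzero}
\zeta_{u'}(\1_*)\ge e^{-v|u'|}\qquad(u'<0).
\end{equation}
By b), no $\zeta_u$ vanishes.
\end{proof}

To identify the limit, we use the classical principle that a cone of mutually comparable positive solutions is a half-line.

\begin{lemma}\label{l:uniq}
Under {\bf(CI)}, at most one probability measure on $(0,\infty)$ satisfies \eqref{eigen}.
\end{lemma}

\begin{proof}
It is enough to show that any two non-zero finite solutions satisfy $\nu'\ge c\nu$ for some $c>0$. Indeed, for the largest such $c$, the solution $\nu'-c\nu$ must then vanish. By Lemma \ref{l:hit} i), a non-zero solution charges every open interval.

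Let $P_t=e^{-\Lambda t}M_t$, and let $P_t^k$ be the semigroup with the additional killing rate $k$. Let $f\ge0$ be bounded with compact support in $(0,\infty)$, and let $G$ be the potential \eqref{pot} with $\beta=\Lambda$. Integrating Duhamel's formula against $\nu$ gives
\[
\nu(f)=\nu(P_t^kf)+\int_0^t\nu(kP_s^kf)ds.
\]
Hence $\nu(f)\ge\nu(kG)$. Equality holds if $G$ is bounded, since $t\mapsto\nu(P_t^kf)$ is then integrable.

\emph{Case $\Lambda>V_\infty$.} Take $k=v\1_{(0,y]}$, with $y\ge2$ so large that $V-\Lambda-k\le-c$ on $(0,\infty)$. Then $G$ is bounded, and \eqref{harnack} gives
\[
c\,\nu(I)G(1)\le\nu(f)\le C\nu(\1_*)G(1).
\]
The constants do not depend on $f$ or $\nu$, so any two solutions are comparable.

\emph{Case $\Lambda<V_\infty$.} Here $\m<0$. Fix $\Lambda<\beta'<V_\infty$. By Lemma \ref{l:bd} i), there is $L>1$ such that $M_1\1_{(y,\infty)}\ge e^{\beta'}$ on $(Ly,\infty)$ for all large $y$. Then \eqref{eigen} gives $\nu((Ly,\infty))\le e^{\Lambda-\beta'}\nu((y,\infty))$, and so
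\begin{equation}\label{window}
\nu((y,Ly])\ge c\,\nu((y,\infty)).
\end{equation}
Take such a $y\ge2$ above the support of $f$, and $k=v\1_{(y,\infty)}$. By \eqref{harnack} and \eqref{window},
\[
\nu(f)\ge\nu(kG)\ge c\,\nu((y,\infty))G(y).
\]
In particular $G(y)<\infty$. Lemma \ref{l:tilt} ii) with a small $a>0$, together with \eqref{harnack}, gives $G\le CG(y)$ on $(0,y]$. The same bound holds on $(y,\infty)$: stop at the entrance into $[0,y]$, before which $f=0$ and $V-\Lambda-k\le0$. So $G$ is bounded, and
\[
\nu(f)=\nu(kG)\asymp\nu((y,\infty))\,G(y),
\]
with constants independent of $y$, $f$ and $\nu$. Dividing by the same relation for $\1_I$, we get $\nu(f)/\nu(I)\asymp\nu'(f)/\nu'(I)$ for any two solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inf}]
Write an arbitrary sequence of times as $t_k=n_k+u_k$, with $n_k\in\N$ and $u_k\in[0,1)$. Pass to a subsequence as in Proposition \ref{p:limit}, with $u_k\to u$. Let $\chi(x)=\min(x,1)$. Since $\zeta_u(\chi)>0$ and the sequence was arbitrary,
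\begin{equation}\label{equiv}
N_t^*\asymp Z_t(\chi)\asymp N^*_{\lfloor t\rfloor}\qquad\text{for large }t.
\end{equation}
Fix $d\in D$. As $Y$ does not explode, b) gives
\[
e^{\Lambda d}\zeta_u(\{\infty\})=\zeta_{u+d}(\{\infty\})=e^{V_\infty d}\zeta_u(\{\infty\}).
\]
Under {\bf(CI)}, no limit therefore charges $\infty$. This proves i).

If $\kappa$ is non-lattice, the periods of the continuous map $u\mapsto e^{-\Lambda u}\zeta_u$ form a closed group containing $D$, so this map is constant. Thus $\zeta_u=ce^{\Lambda u}\nu$, where $\nu$ is a probability measure satisfying \eqref{eigen}. Such a measure exists because $\P(\cS)>0$, and it is unique by Lemma \ref{l:uniq}. The total masses converge by c). This proves ii).

Under {\bf(UI)}, we claim that every $\zeta_u$ is carried by $\{\infty\}$; together with c), this gives iii). Suppose first that $\lambda<V_\infty$. For compact $K\subset(0,\infty)$, Proposition \ref{p:basic} gives $Z_n(K)\le n^2e^{\lambda n}=o(N_n^*)$ eventually. So the claim holds for $u\in\mathbb Z$, and then for all $u$ by b). Suppose next that $V\le V_\infty$. Then $M_d\1_*(x)<e^{\Lambda d}$ for finite $x$, because $\P_x(Y_d=0)>0$. The claim follows from $\zeta_u(M_d\1_*)=e^{\Lambda d}\zeta_u(\1_*)$.
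\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fate}]
We repeat the proofs of \eqref{e2} and \eqref{e3} with all cells and $f=1$. Given $\mathcal F_t$, an error larger than $\eps N_t$ has probability at most $C/(\eps^2N_t)$. On $\cS$ this is summable over $t\in l^{-1}\N$. The conditional Borel--Cantelli lemma gives, for such $t$,
\begin{equation}\label{tot}
\begin{gathered}
N_{t+s}=e^{V_0s}N_t+Z_t(M_s1-e^{V_0s})+o(N_t),\\
\sup_{u\le h}|N_{t+u}-N_t|\le(\omega_1(h)+o(1))N_t.
\end{gathered}
\end{equation}
Here $M_s1-e^{V_0s}\in\cC_0$ and $e^{-vs}\le M_s1\le e^{vs}$. In particular $N_{t+s}\asymp N_t$ for bounded $s$ and large real $t$.

Consider a subsequence as in Proposition \ref{p:limit} along which $N_{n_k}/N^*_{n_k}$ is bounded. After a further extraction, $N_{n_k+u}/N^*_{n_k}$ converges locally uniformly to a continuous function $\bar n_u$. Put $\mathfrak h_u=\bar n_u-\zeta_u(\1_*)\ge0$. By \eqref{tot} and b),
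\begin{equation}\label{healthy}
\mathfrak h_{u+s}=e^{V_0s}\mathfrak h_u+\zeta_u(M_s\1_{\{0\}}).
\end{equation}
Fix $d\in D$ and set $\psi=M_d\1_{\{0\}}$. This function vanishes at $\infty$ and is bounded below on compact subsets of $(0,\infty)$. Iterating \eqref{healthy}, we get
\begin{equation}\label{series}
\mathfrak h_u=e^{V_0jd}\,\mathfrak h_{u-jd}+\zeta_u(\psi)\sum_{i=1}^je^{V_0(i-1)d-\Lambda id},\qquad j\ge1.
\end{equation}

\emph{Recovery.} Under {\bf(CI)} we have $\zeta_u(\psi)>0$. If $\Lambda\le V_0$, the series in \eqref{series} diverges, which is impossible. So $N_n/N_n^*$ has no bounded subsequence. By \eqref{equiv}, $N_t/N_t^*\to\infty$.

For the second statement of i), note that each healthy cell founds a birth and death process, which grows like $e^{V_0t}$ with a fixed positive probability. By L\'evy's zero--one law, one of them does so on the stated event. We conclude with Theorem \ref{t:growth}.

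\emph{The case $\Lambda>V_0$.} We first show that $N_n/N_n^*$ is bounded. By \eqref{tot},
\[
N_{n+j}\le(e^{V_0j}+o(1))N_n+e^{vj}N_n^*.
\]
By b), c) and \eqref{nonzero}, $\liminf_nN^*_{n+j}/N_n^*\ge e^{\Lambda j-vd}$. For a large fixed $j$, we thus have $N_{n+j}/N^*_{n+j}\le\frac12N_n/N_n^*+C$ eventually, and boundedness follows.

By \eqref{equiv}, we now have $\mathfrak h_{u-jd}\le C\zeta_{u-jd}(\chi)=Ce^{-\Lambda jd}\zeta_u(\chi)$. Letting $j\to\infty$ in \eqref{series} gives
\begin{equation}\label{hformula}
\mathfrak h_u=\frac{\zeta_u(\psi)}{e^{\Lambda d}-e^{V_0d}}.
\end{equation}
Under {\bf(UI)}, this shows that $\mathfrak h_u=0$ and $\bar n_u=\zeta_u(\{\infty\})$, which proves iii).

Under {\bf(CI)}, the boundedness of $N_t/N_t^*$ gives $\liminf N_t^*/N_t>0$. If $u_k\to u$, then by c),
\[
\liminf_k\frac{N_{n_k+u_k}-N^*_{n_k+u_k}}{N^*_{n_k}}\ge\liminf_{u'\uparrow u}\mathfrak h_{u'}.
\]
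The right-hand side is positive by \eqref{hformula}, since $\psi$ dominates a non-negative $f\in\cC_0$ with $\zeta_u(f)>0$. Hence $\limsup N_t^*/N_t<1$.

If $\kappa$ is non-lattice, then $\zeta_u=ce^{\Lambda u}\nu$. By \eqref{hformula}, $N_t^*/N_t$ converges to a deterministic $\mathfrak p\in(0,1)$, and $Z_t/N_t$ converges to $\mu=(1-\mathfrak p)\delta_0+\mathfrak p\nu$. By \eqref{eigen} and \eqref{healthy}, $\mu M_s=e^{\Lambda s}\mu$. Integrating $M_s1=1+\int_0^sM_uV\,du$ against $\mu$ gives $\mu(V)=\Lambda$. This is the formula for $\mathfrak p$.
\end{proof}

\subsection{Proofs of Section \ref{s:expl}}

\begin{proof}[Proof of Theorem \ref{t:expl}]
As in \cite{LYZ,MS1}, we use power functions. Let $f_a(x)=x^a$ with $a\in(0,1]$. Since $f_a$ is concave, $2\E[\Theta^a]\ge1$ and $r\le r_\infty$, we have on $(0,\infty)$
\[
\cG f_a+\big(r(2\E[\Theta^a]-1)-q\big)f_a\le\varphi(a)f_a-a(1-a)\sigma^2f_{a-2}.
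\]
The left-hand side is the generator of $(M_t)$ applied to $f_a$. It\^o's formula and Fatou's lemma give
\begin{equation}\label{super}
e^{-\varphi(a)t}M_tf_a+a(1-a)\int_0^te^{-\varphi(a)s}M_s(\sigma^2f_{a-2}\1_*)\,ds\le f_a.
\end{equation}
Hence $\lambda\le\min_{[0,1]}\varphi\le V_\infty$, and $\cS$ is the event of survival of the parasites. We distinguish three cases.
\begin{itemize}
\item If $\m\ge0$, then $\Lambda=V_\infty=\min_{[0,1]}\varphi$.
\item If $\m<0\le\varphi'(1)$, then $\varphi'$ vanishes at the minimiser, and Lemma \ref{l:tilt} i) gives $\Lambda=\lambda=\min_{[0,1]}\varphi$. When the minimiser is interior, \eqref{super} also gives the transience stated in Section \ref{s:expl}.
\item If $\varphi'(1)<0$, suppose that $\Lambda=\lambda<\beta<\varphi(1)$. Lemma \ref{l:tilt} ii) gives $f_1\le\1_*+CG_\beta$, and so $M_tf_1(x_0)=O(e^{\beta t})$. But divisions conserve the total load and $\E_x[X_t]=xe^{g_\infty t}$. Therefore $M_tf_1=e^{(g_\infty-q)t}f_1=e^{\varphi(1)t}f_1$, a contradiction. Thus $\Lambda=\varphi(1)$.
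\end{itemize}
If $q=0$, then $\varphi>0$ on $[0,1]$, so $\Lambda>0$.

The ratio in \eqref{thresholds} equals $r(0)$ at $a=1$ and tends to $-\infty$ as $a\to0$. So the maximum is attained, and $g_1\ge r(0)$. Since $\Theta^a\ge1+a\ln\Theta$, the ratio is at most $g_2-(r_\infty-r(0))/a$, whence $g_1<g_2$.

Finally, $\Lambda\le V_0$ if and only if $g_\infty\le g_1$. Likewise $\Lambda=V_\infty$ if and only if $\m\ge0$, that is, $g_\infty\ge g_2$. Condition {\bf(UI)} holds in this last case, and {\bf(CI)} holds otherwise. Theorems \ref{t:growth} and \ref{t:fate} complete the proof.
\end{proof}

\appendix
\section{Hitting points}

We prove Lemma \ref{l:hit}. The process $X$ has no negative jumps, so it visits every level that it crosses downwards. Lower bounds for $X$ on bounded time intervals carry over to $Y$.

\emph{Point i).} We use a standard barrier. Let $\gamma_s$, $s\le t$, be the affine path from $x$ to a point of $J$. Choose $\varrho$ small, so that the $\varrho$-neighbourhood of the path stays away from $0$ and that of its endpoint lies in $J$. Put $F(z)=(\varrho^2-z^2)_+^3$, which is convex on each side of $[-\varrho/2,\varrho/2]$. We claim that
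\[
(\partial_s+\cG)F(\cdot-\gamma_s)\ge-CF(\cdot-\gamma_s).
\]
For $|z|\ge\varrho$, the left-hand side is non-negative. For $|z|<\varrho$ close to $\varrho$, the jumps smaller than $\varrho/4$ contribute a non-negative term, and the diffusion contributes at least $c(\varrho^2-z^2)$. All the other terms are at least $-C(\varrho^2-z^2)^2$, so the sum is non-negative. Elsewhere $F$ is bounded below and all the terms are bounded. The claim follows.

Thus $\P_x(X_t\in J)\ge e^{-Ct}$, uniformly for $x\in K$ and $t\in[t_1,t_2]$. For the second bound, bring $X$ above $\max K$ at time $t_1/3$ and close to $0$ at time $2t_1/3$. By Lemma \ref{l:bd} ii), it then reaches $0$ by time $t_1$ with probability at least $1/2$. On the way it visits every point of $[0,\max K]$.

\emph{Point ii).} For $\beta$ large, the function $F(z)=e^{-\beta(z-y)}$ satisfies
\[
\cG F(z)\ge(\beta^2/C_0-\beta C_0)zF(z)\ge zF(z).
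\]
Let $S$ be the exit time of $X$ from $(y,y+A)$. For $x$ in this interval, Dynkin's formula gives
\begin{equation}\label{back}
e^{-\beta(x-y)}+ye^{-\beta A}\E_x[S]\le\P_x(X_S=y)+e^{-\beta A}\P_x(X_S\ne y)\le1.
\end{equation}
Take $A=1$ and let $x-y\to0$. Then $\E_x[S]\to0$ and $\P_x(X_S=y)\to1$, which proves ii).

\emph{Hitting a high level from below.} We show that there is $c_0>0$ such that, for all $L>1$ and $\eta>0$, all large $y$ and all $x\in[y/L,y]$,
\begin{equation}\label{creep}
\P_x\big(X_t=y\text{ for some $t$ with }|t-g_\infty^{-1}\ln(y/x)|\le\eta\big)\ge c_0.
\end{equation}
Choose $x_2\ge1$ such that $g(z)\ge g_\infty z/2$ for $z\ge x_2$, and let $S^-$ be the first time at which $X$ is below $x_2$. The function $F(z)=R\arctan((z-z_0)/R)$ is increasing and satisfies $|F''|\le F'/R$. Hence
\[
F(z+u)-F(z)-uF'(z)\ge-F'(z)\min(u,u^2/R).
\]
For $R$ large, it follows that $\cG F(z)\ge g_\infty zF'(z)/4$ on $[x_2,\infty)$. Since $F$ is bounded, we obtain, uniformly in $x$ and $z_0$,
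\[
\E_x\int_0^{S^-}X_s\1_{\{|X_s-z_0|\le1\}}\,ds\le C.
\]
Let $S^+=\inf\{t:X_t\ge y\}$. By the compensation formula and $p(z)\le C_0z$,
\[
\P_x(S^+<S^-,\ X_{S^+}>y+A)\le C\sum_{j\ge0}\pi((A+j,\infty))\le\tfrac12
\]
for a large $A$ that does not depend on $y$. By Lemma \ref{l:bd} i), with probability tending to $1$ we have $S^+<S^-$ and $|S^+-g_\infty^{-1}\ln(y/x)|\le\eta/2$. Now apply \eqref{back} from time $S^+$, with $A+1$ in place of $A$. The process exits through $y$ with probability at least $e^{-\beta A}-e^{-\beta(A+1)}$, and the mean exit time is $O(1/y)$. This proves \eqref{creep}.

\emph{Point iii).} For bounded $x$, use i). We have $\P(-A<\xi_1<-1)>0$ for some $A$. So for large $x$, with probability bounded below, $Y_1\in[xe^{-A},x/e]\subset[ye^{-A}/2,y]$. Now apply \eqref{creep}.

\emph{Point iv).} For $x$ in a compact set, the proof of i) allows us to bring $X$ above $x$ at time $d-\eta$ and below $x$ at time $d+\eta$. For large $x$, write $d=-\ln\theta/g_\infty$. With positive probability, $\xi$ has exactly one jump in $[0,\eta/4]$, and this jump is within $g_\infty\eta/4$ of $\ln\theta$. So, with probability bounded below, $Y_{\eta/4}=xe^{-g_\infty s}$ for some $s\in(d-\eta/2,d)$. Apply \eqref{creep} with $\eta/2$ in place of $\eta$. The process returns to $x$ at a time within $3\eta/4$ of $d$, with probability bounded below. \qed

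\end{document}
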